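\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
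\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wt}{Wt}

\title{All models of a Mori Dream Space as moduli of representations of one quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: Primary 14D22, 16G20; Secondary 14E30, 14L24}

\begin{document}

\begin{abstract}
Craw--Winn~\cite{CrawWinn} realised each Mori Dream Space $X$ as a fine moduli space of representations of a bound quiver of sections. We show that a single such quiver accounts for the whole Mori theory of $X$. Every $\QQ$-factorial birational contraction of $X$ is a fine moduli space of its representations, every rational contraction is a moduli space of semistable representations, and the morphisms between these models come from varying the stability parameter. Conversely, only Mori Dream Spaces admit a quiver of sections that recovers the model of every effective divisor. As an application of the method, we show that any finitely many birational projective varieties are fine moduli spaces for one finite-dimensional algebra.
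\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Mori Dream Space $X$ comes with a finite list of models, namely the varieties
\[
X(D):=\Proj\bigoplus_{n\geq 0}H^0(X,nD)
\]
for effective divisors $D$. Hu--Keel~\cite{HuKeel} obtained all of them as torus quotients of one affine variety. Building on the toric work of Craw--Smith~\cite{CrawSmith}, Craw--Winn~\cite[Theorems~1.2 and~4.9]{CrawWinn} gave a different construction of $X$ itself. For suitable collections of basepoint-free line bundles $L_i$, it is a fine moduli space of modules over $\End(\bigoplus_i L_i)$, with the $L_i$ as tautological bundles. Their theorem concerns one model and one stability parameter. In this paper we prove that one endomorphism algebra gives all of the models at once.

Fix a lattice $\Lambda$ of Cartier divisors on $X$ with $\Lambda_\QQ=\Pic(X)_\QQ$, and a Euclidean norm on $\Lambda_{\mathbb{R}}$. A finite set $S\subset\Lambda$ determines the algebra $A_S=\End(\bigoplus_{i\in S}\OO_X(i))$. Stability parameters lie in the space $\Wt(S)_\QQ$ of vectors $\theta\in\QQ^S$ with sum zero, and $\cM_\theta(A_S)$ denotes King's moduli scheme of $\theta$-semistable modules of dimension vector $(1,\dots,1)$. This is a fine moduli space when $\theta$ is \emph{generic}, that is, when every such module is $\theta$-stable. If we set $\pic(\theta)=\sum_{i\in S}\theta_i\, i\in\Lambda_\QQ$, then evaluating sections defines a rational map
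\[
\varphi_\theta\colon X(\pic(\theta))\dashrightarrow\cM_\theta(A_S).
\]

The cone $\Eff(X)\subset\Lambda_\QQ$ supports a fan $\Sigma$ whose maximal cones $\sigma$, the Mori chambers, correspond to the birational contractions $\pi_\sigma\colon X\dashrightarrow X_\sigma$ with $\QQ$-factorial image. Call $\sigma$ \emph{$\Lambda$-Cartier} if $\pi_{\sigma*}\lambda$ is Cartier for all $\lambda\in\Lambda$. This always holds for $\sigma=\Nef(X)$, and it holds for every chamber once $\Lambda$ is replaced by a suitable multiple. Our first main result is the following (see Section~\ref{sec:mds}):

\begin{theorem}\label{thm:1}
Let $X$ be a Mori Dream Space and let $S=\{\lambda\in\Lambda:|\lambda|\leq r\}$. For all sufficiently large $r$ there is a continuous, piecewise linear section $\theta\colon\Eff(X)\to\Wt(S)_\QQ$ of $\pic$ such that:
\begin{enumerate}
\item[\one] $\varphi_{\theta(D)}\colon X(D)\to\cM_{\theta(D)}(A_S)$ is an isomorphism of schemes for every $D\in\Eff(X)$;
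\item[\two] if $D$ is interior to a $\Lambda$-Cartier chamber $\sigma$, then $\theta(D)$ is generic, so $X_\sigma$ is a fine moduli space, and its tautological bundles are $\OO_{X_\sigma}(\pi_{\sigma*}i)$ for $i\in S$;
\item[\three] if $D'$ lies in the smallest cone of $\Sigma$ containing $D$, then $\theta(D)$-semistable modules are $\theta(D')$-semistable, and the resulting morphism of moduli spaces is the contraction $X(D)\to X(D')$.
\end{enumerate}
In particular, there is a collection of line bundles on $X$ for which every $\QQ$-factorial birational contraction of $X$ is a fine moduli space of modules over the endomorphism algebra.
\end{theorem}

\noindent The case $\sigma=\Nef(X)$ of \two\ is a fine moduli description of $X$ as in \cite{CrawWinn}, but for a different stability parameter and with no positivity required of the bundles. Indeed, when $\Pic(X)$ is free, as is assumed there, we may take $\Lambda=\Pic(X)$, and then any given finite collection lies in $S$ for large $r$. For the original parameter $\vartheta$, a short argument shows that \cite[Theorem~4.9]{CrawWinn} holds for arbitrary basepoint-free line bundles on an arbitrary projective scheme (Proposition~\ref{prop:two}). In contrast, our second result shows that the hypothesis on $X$ in Theorem~\ref{thm:1} cannot be weakened (see Section~\ref{sec:converse}):

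\begin{theorem}\label{thm:2}
Let $X$ be a normal $\QQ$-factorial projective variety with $\Pic(X)_\QQ=N^1(X)_\QQ$, and choose $\Lambda$ as above. Then $X$ is a Mori Dream Space if and only if there is a finite set $S\subset\Lambda$ such that every effective $D\in\Lambda$ equals $\pic(\theta)$ for some $\theta\in\Wt(S)_\QQ$ with $\varphi_\theta$ an isomorphism.
\end{theorem}

\noindent Three natural strengthenings of the conclusion of Theorem~\ref{thm:1} also fail. Section~\ref{sec:example} presents a toric variety on which, whatever the collection, the section $\theta$ cannot be linear. On the same variety, a collection containing $\OO_X$ that makes every $X_\sigma$ a fine moduli space cannot be basepoint-free, and it must also produce birational models that are not contractions of $X$. Our collections are large, and we make no attempt to minimise their size.

The main difficulty is that no bundle in the collection need map onto the others on every model, so semistable modules are not generated at a single vertex. We instead reconstruct a module outwards from the centre of the ball $S$. The parallelogram law allows us to factor each long path through a vertex that has already been treated. This argument applies to any finitely generated graded algebra (Theorem~\ref{thm:main}), and it has the following consequence (see Section~\ref{sec:birational}):

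\begin{theorem}\label{thm:3}
Let $Y_1,\dots,Y_m$ be projective varieties with the same function field. There is an acyclic bound quiver with algebra $A$, together with generic parameters $\theta_1,\dots,\theta_m$, such that $Y_k\cong\cM_{\theta_k}(A)$ for all $k$. The universal families agree over a common dense open set, so each birational map $Y_k\dashrightarrow Y_l$ is induced by variation of stability.
\end{theorem}

It is well known that a single projective variety is a moduli space of quiver representations; see Hille~\cite{Hille}. For moduli of modules over endomorphism algebras of vector bundles, see Bergman--Proudfoot~\cite{BP} and Craw--Ito--Karmazyn~\cite{CIK}. The results known to us that produce many models from one algebra concern special families, such as crepant resolutions of threefold quotient singularities and of Nakajima quiver varieties \cite{CrawIshii,BCS}, or moduli of sheaves \cite{GRT}. Abdelgadir--Ueda~\cite{AU} and Abdelgadir--Chan~\cite{AC} compare Cox rings with moduli of refined representations, which carry additional data; we use only ordinary ones. The master space in the proof of Theorem~\ref{thm:3} is modelled on that of Hu--Keel~\cite{HuKeelW}, who realise a birational morphism of $\QQ$-factorial varieties by variation of torus quotient.

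Section~\ref{sec:2} sets up torus quotients and quiver representations for a graded algebra. Section~\ref{sec:3} explains how to reconstruct a representation one vertex at a time, and Section~\ref{sec:4} proves the main algebraic result. The three theorems above and the toric example appear in Section~\ref{sec:5}.

\medskip
\noindent\textbf{Conventions.} The field $\kk$ is algebraically closed of characteristic zero. Varieties are integral, and we exclude the trivial case where $X$ or the $Y_k$ are points. A \emph{local algebra} is a commutative local $\kk$-algebra with residue field $\kk$. For subspaces $V,W$ of a ring, $VW$ is the span of all products.

\section{Quivers of sections for graded algebras}\label{sec:2}
This section introduces the two GIT problems that we compare. Throughout, $\Lambda$ is a lattice of finite rank and $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$ is a commutative $\kk$-algebra with finitely many homogeneous generators $z_1,\dots,z_N$.

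\subsection{Torus quotients}
The torus $T=\Hom(\Lambda,\kk^\times)$ acts on $\Spec R$. For $\chi\in\Lambda$, set $R^{(\chi)}=\bigoplus_{n\geq0}R_{n\chi}$. Then $Y_\chi:=\Proj R^{(\chi)}$ is the good quotient of the $\chi$-semistable locus $U_\chi\subseteq\Spec R$. A point $x$ lies in $U_\chi$ if and only if $\chi$ lies in the cone $\omega(x)$ spanned by the degrees of those $z_l$ with $z_l(x)\neq0$. Both $U_\chi$ and $Y_\chi$ depend only on the ray through $\chi$.

\begin{definition}
Let $\chi,\delta\in\Lambda$ be nonzero. We say that:
\begin{enumerate}
\item $\delta$ is \emph{quadratic} if $\Sym_{R_0}(R_\delta)\to R^{(\delta)}$ is surjective, with kernel generated in degree two;
\item $\lambda\in\Lambda$ is \emph{basepoint-free on $U_\chi$} if the elements of $R_\lambda$ have no common zero on $U_\chi$;
\item $\chi$ is \emph{free} if $U_\chi$ is nonempty and $U_\chi\to Y_\chi$ is a principal $T$-bundle.
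\end{enumerate}
\end{definition}

All sufficiently divisible positive multiples of $\chi$ are quadratic, as are all positive multiples of a quadratic degree (compare Mumford~\cite{Mumford}). Indeed, some Veronese subring of $R^{(\chi)}$ is a quotient of a standard graded polynomial ring over $R_0$. The Veronese subrings of a polynomial ring are defined by quadrics, and an ideal generated in degrees at most $d$ becomes generated in degree one in the $d$th Veronese subring.

Suppose that $\chi$ is free and that $\delta$ is a quadratic positive multiple of $\chi$. Then $U_\chi=\Spec_{Y_\chi}\bigoplus_\lambda L_\lambda$, where $L_\lambda$ is the line bundle associated to the finitely generated $R^{(\delta)}$-module $\bigoplus_{n\geq0}R_{\lambda+n\delta}$. We use two consequences:
\begin{gather}
\text{for each $\lambda\in\Lambda$, the degree $\lambda+n\delta$ is basepoint-free on $U_\chi$ for $n\gg0$;}\label{eqn:bpf}\\
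\text{if $f\in\Lambda$ is basepoint-free on $U_\chi$, then $R_{f+n\delta}=R_fR_{n\delta}$ for $n\gg0$.}\label{eqn:mult}
\end{gather}
The first holds because each sufficiently high graded piece of the module generates the sheaf $L_\lambda(n)=L_{\lambda+n\delta}$. For the second, the submodule generated by $R_f$ defines the same sheaf $L_f$ as the whole module, so the two agree in high degree.

\begin{lemma}\label{lem:free}
Let $Y$ be a variety that is projective over $\Spec R_0$, and let $\lambda\mapsto D_\lambda$ be a homomorphism from $\Lambda$ to the Cartier divisors on $Y$ such that $R$ is a graded $R_0$-subalgebra of $\bigoplus_\lambda H^0(Y,D_\lambda)$. Suppose that $\chi\neq0$, that $D_\chi$ is ample, and that for each $\lambda$ we have $R_{\lambda+n\chi}=H^0(Y,D_{\lambda+n\chi})$ for $n\gg0$. Then $\chi$ is free, $Y_\chi=Y$ and $L_\lambda=\OO_Y(D_\lambda)$.
\end{lemma}
\begin{proof}
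The case $\lambda=0$ gives $Y_\chi=Y$. For $u\in R_{n\chi}$ with $n>0$, the open set $Y_u$ is affine and $R[1/u]_\lambda=H^0(Y_u,D_\lambda)$. Hence $U_\chi=\Spec_Y\bigoplus_\lambda\OO_Y(D_\lambda)$.
\end{proof}

\subsection{Bound quiver representations}\label{sec:reps}
For a finite set $S\subset\Lambda$, matrix multiplication makes $A_S:=\bigoplus_{i,j\in S}R_{j-i}$ a finitely generated algebra. It is the algebra of a bound quiver with vertex set $S$, and for a Cox ring it is the endomorphism algebra from the introduction. Its modules of dimension vector $(1,\dots,1)$ can be described without choosing arrows. A \emph{representation} over a commutative $\kk$-algebra $B$ is a family of $\kk$-linear maps $w_{ij}\colon R_{j-i}\to B$ for $i,j\in S$ such that
\begin{equation}\label{eqn:rep}
w_{ii}(1)=1\quad\text{and}\quad w_{il}(st)=w_{ij}(s)\,w_{jl}(t)\quad\text{for } s\in R_{j-i},\ t\in R_{l-j}.
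\end{equation}
Units $g_i\in B$ \emph{rescale} $w$ to the isomorphic representation $(g_jw_{ij}g_i^{-1})$. Representations are the $B$-points of an affine scheme $\Rep_S=\Spec P_S$ of finite type. Let $\ee_i$ denote the standard basis of $\ZZ^S$, and $\Wt(S)\subset\ZZ^S$ the sublattice of vectors with sum zero. The ring $P_S$ is $\Wt(S)$-graded, and it is generated by the functions $y_{ij}(s)\colon w\mapsto w_{ij}(s)$ of weight $\ee_j-\ee_i$.

For a representation $w$ over a local algebra, write $i\rsa j$ if some value of $w_{ij}$ is a unit. In that case, every spanning set of $R_{j-i}$ contains an element at which $w_{ij}$ is a unit. By \eqref{eqn:rep}, the relation $\rsa$ is reflexive and transitive, and for $i,j,l\in S$,
\begin{equation}\label{eqn:through}
\text{if $i\rsa l$ and $R_{l-i}=R_{j-i}R_{l-j}$, then $i\rsa j\rsa l$.}
\end{equation}
Call $I\subseteq S$ \emph{closed} if $i\in I$ and $i\rsa j$ imply $j\in I$. These sets are the supports of the submodules of the closed fibre of $w$. For $\theta\in\Wt(S)_\QQ$, set $\theta(I)=\sum_{i\in I}\theta_i$. Then $w$ is $\theta$-semistable if $\theta(I)\geq0$ for all closed $I$, and $\theta$-stable if the inequality is strict for $I\neq\emptyset,S$. By King~\cite{King},
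\[
\cM_\theta(A_S):=\Proj\bigoplus_{n\geq0}(P_S)_{n\theta}
\]
is the good quotient of the $\theta$-semistable locus, and it is a fine moduli space for generic $\theta$. We normalise the tautological bundles so that the one at $0\in S$ is trivial.

A homomorphism $x\colon R\to B$ defines a representation $w^x$ by $w^x_{ij}(s)=x(s)$. The morphism $x\mapsto w^x$ corresponds to the homomorphism
\[
\Phi\colon P_S\longrightarrow R,\qquad y_{ij}(s)\longmapsto s,
\]
which sends weight $\theta$ to degree $\pic(\theta)=\sum_i\theta_i\,i$. Taking $\Proj$ gives $\varphi_\theta\colon Y_{\pic(\theta)}\dashrightarrow\cM_\theta(A_S)$, defined at the image of $x$ when $w^x$ is $\theta$-semistable. When we call $\varphi_\theta$ an isomorphism, we mean in particular that it is defined everywhere in this sense.

\section{Reconstructing a representation vertex by vertex}\label{sec:3}
In this section we give local criteria for a representation to come from a point of $\Spec R$, and we draw two first consequences. Let $w$ be a representation over a local algebra $B$. We say that $w$ \emph{agrees with} $x\colon R\to B$ on $K\subseteq S$ if $w_{ij}=w^x_{ij}$ for all $i,j\in K$.

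\subsection{Local criteria}

\begin{lemma}\label{lem:three}
Let $\delta$ be quadratic, and suppose that $K=\{a,a+\delta,a+2\delta\}\subseteq S$ and $a\rsa a+2\delta$. There exist $u\in R_\delta$ and a homomorphism $\xi\colon R[1/u]_0\to B$ such that, after rescaling,
\[
w_{ij}(s)=\xi(s/u^n)\quad\text{for all $i,j\in K$ and $s\in R_{j-i}$, where $j-i=n\delta$.}
\]
If $\delta$ is also free, then after rescaling $w$ agrees on $K$ with some $x\in U_\delta(B)$.
\end{lemma}
\begin{proof}
Label the three vertices $0,1,2$. Since $R_{2\delta}=R_\delta R_\delta$, there are $u,u'\in R_\delta$ for which
\[
w_{01}(u)w_{12}(u')=w_{02}(uu')=w_{01}(u')w_{12}(u)
\]
is a unit. Rescale so that $w_{01}(u)=w_{12}(u)=1$. Factoring $su$ in both orders shows that $w_{01}(s)=w_{12}(s)$ for $s\in R_\delta$, and that $w_{00}(s)=w_{11}(s)=w_{22}(s)$ for $s\in R_0$. The maps $w_{00}$ and $w_{01}$ define a homomorphism $\Sym_{R_0}(R_\delta)\to B$ whose degree two part factors through $w_{02}$. As $\delta$ is quadratic, it descends to a homomorphism $\xi$ on $R^{(\delta)}/(u-1)=R[1/u]_0$. This proves the formula for $n\geq0$. For $n<0$ we have $w_{ij}(s)=w_{ij}(s)w_{ji}(u^{-n})=w_{ii}(su^{-n})=\xi(s/u^n)$.

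If $\delta$ is free, the $B$-point $\xi$ of $Y_\delta$ lifts to some $x\in U_\delta(B)$ because $B$ is local. Then $\xi(s/u^n)=x(s)/x(u)^n$, and we rescale by powers of the unit $x(u)$.
\end{proof}

\begin{lemma}\label{lem:add}
Suppose that $w$ agrees with $x$ on $K$, and let $v\in S\setminus K$. Assume that either:
\begin{enumerate}
\item[\one] $a\rsa v$ for some $a\in K$, and there is $g\in B$ with $w_{iv}(s)=g\,x(s)$ for all $i\in K$ and $s\in R_{v-i}$; or
\item[\two] $x\in U_\chi(B)$, and there are $a,b\in K$ such that $v-a$ and $b-v$ are basepoint-free on $U_\chi$.
\end{enumerate}
Then, after rescaling at $v$, the representation $w$ agrees with $x$ on $K\cup\{v\}$.
\end{lemma}
\begin{proof}
In case \one, choose $p\in R_{v-a}$ such that $w_{av}(p)=g\,x(p)$ is a unit, and rescale so that $g=1$. For $j\in K\cup\{v\}$ and $t\in R_{j-v}$ we have $x(p)w_{vj}(t)=w_{aj}(pt)=x(p)x(t)$, so $w_{vj}(t)=x(t)$.

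In case \two, choose $p\in R_{v-a}$ and $q\in R_{b-v}$ with $x(p)$ and $x(q)$ units. Then $w_{av}(p)w_{vb}(q)=x(pq)$ is a unit, so $a\rsa v$. For $i\in K$ we have $w_{iv}(s)w_{vb}(q)=x(s)x(q)$, so \one\ holds with $g=x(q)/w_{vb}(q)$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\delta$ be free and quadratic with $0,\delta\in S$. Suppose that $w^x$ is $\theta$-stable for each $x\in U_\delta(\kk)$, and that each $\theta$-semistable representation over a local algebra $B$ is a rescaling of $w^x$ for some $x\in U_\delta(B)$. Then $\theta$ is generic, and $x\mapsto w^x$ induces an isomorphism $Y_\delta\to\cM_\theta(A_S)$ that identifies the tautological bundles with the bundles $L_i$ for $i\in S$.
\end{lemma}
\begin{proof}
Taking $B=\kk$ shows that $\theta$ is generic. The morphism in question classifies the family $\bigoplus_{i\in S}L_i$, and by assumption it is surjective on $B$-points for every local algebra $B$. If $w^x$ and $w^{x'}$ differ by rescaling, then $x$ and $x'$ agree on $R_0$ and agree up to a unit on $R_\delta$, so they define the same $B$-point of $Y_\delta$. The morphism is therefore bijective on $B$-points. Taking $B$ Artinian shows that it is \'etale and bijective on closed points, hence an isomorphism.
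\end{proof}

\subsection{Two first consequences}
We begin by removing the hypotheses on the variety, on the ambient toric variety and on ampleness from \cite[Theorem~4.9]{CrawWinn}.

\begin{proposition}\label{prop:two}
Let $L_1,\dots,L_n$ be basepoint-free line bundles on a projective scheme $X$, and let $H$ be a sufficiently divisible power of an ample line bundle. Let $A$ be the endomorphism algebra of $\OO_X\oplus L_1\oplus\dots\oplus L_n\oplus H\oplus H^2$, and let $\vartheta=(-n-2,1,\dots,1)$. Then $X$ is the fine moduli space $\cM_\vartheta(A)$, with these summands as tautological bundles.
\end{proposition}
\begin{proof}
Grade the multi-section ring of $L_1,\dots,L_n,H$ by $\Lambda=\ZZ^{n+1}$. Let $S$ be the set of degrees of the summands, and $\delta$ the degree of $H$. By the choice of $H$, we may assume that the section ring of $H$ is quadratic and that each $H\otimes L_i^{-1}$ is basepoint-free. Let $R$ be the subalgebra generated by the graded pieces of degree $j-i$ for $i,j\in S$, so $A=A_S$. For $u\in R_\delta$, the ring $R[1/u]$ contains $H^0(X_u,\OO_X)$ together with generators of $L_i^{\pm1}$ and $H^{\pm1}$ over $X_u$. It is thus the whole multi-section ring of $X_u$, so $\delta$ is free with $Y_\delta=X$.

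A representation is $\vartheta$-semistable, or equivalently $\vartheta$-stable, if and only if $0\rsa j$ for all $j\in S$. This holds for $w^x$ when $x\in U_\delta$. Conversely, by Lemma~\ref{lem:three} a $\vartheta$-semistable representation can be rescaled to agree with some $x\in U_\delta(B)$ on $\{0,\delta,2\delta\}$. Lemma~\ref{lem:add}\two\ with $a=0$ and $b=\delta$ adds the remaining vertices, and Lemma~\ref{lem:iso} applies.
\end{proof}

The second consequence deals with quotients that need not be free.

\begin{proposition}\label{prop:coarse}
Assume that $R_0=\kk$. Let $\delta$ be quadratic, set $f=2\delta$ and suppose that $0,\delta,f\in S$. Let $f_1,\dots,f_m\in S$ satisfy $R_f=R_{f_l}R_{f-f_l}$, and let
\[
\theta=a(\ee_f-\ee_0)+\sum_l a_l(\ee_{f_l}-\ee_0)\qquad\text{with $a>0$ and $a_l\geq0$.}
\]
Then $w$ is $\theta$-semistable if and only if $0\rsa f$, and $x\mapsto w^x$ induces an isomorphism $Y_\delta\to\cM_\theta(A_S)$.
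\end{proposition}
\begin{proof}
If the closed set $I=\{j:0\rsa j\}$ omits $f$, then $\theta(I)\leq-a<0$. Conversely, if $0\rsa f$ then $0\rsa f_l$ by \eqref{eqn:through}, so each term of $\theta$ is nonnegative on every closed set. The semistable locus and its good quotient are thus independent of the coefficients, and we may take $\theta=\ee_f-\ee_0$.

Consider a monomial of weight $n\theta$ in the functions $y_{ij}(s)$. The pairs $(i,j)$ that occur in it can be arranged into $n$ paths from $0$ to $f$ together with some cycles. By \eqref{eqn:rep}, each path contributes a function $y_{0f}(s)$ and each cycle contributes a scalar. So $P':=\bigoplus_n(P_S)_{n\theta}$ is generated by $y_{0f}(R_f)$, and $\Phi$ maps $P'$ onto $R^{(f)}$.

A homogeneous element of the kernel has the form $p(y_{0f}(s_1),\dots,y_{0f}(s_q))$, where $p$ is a form of some degree $n$ with $p(s_1,\dots,s_q)=0$. Apply Lemma~\ref{lem:three} to the universal representation over the local ring of a semistable closed point of $\Rep_S$. In that ring, our element is a unit multiple of $\xi(p(s_1,\dots,s_q)/u^{2n})=0$. The kernel therefore vanishes on the semistable locus, so it is killed by inverting any $y_{0f}(s)$. Hence $\Proj R^{(f)}\to\Proj P'$ is an isomorphism.
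\end{proof}

\section{Fine moduli for every free quotient}\label{sec:4}
Lemma~\ref{lem:add}\two\ cannot reach the vertices that are extreme in the direction of $\chi$, and these change from one quotient to another. This section shows that they can be reached when $S$ is a large ball.

\subsection{Factoring monomials}
Fix a Euclidean inner product on $\Lambda_{\mathbb{R}}$, and set
\[
S_r=\{v\in\Lambda:|v|\leq r\},\qquad c=\sum_{l=1}^N|\deg z_l|.
\]
Each $R_\lambda$ is spanned by monomials in $z_1,\dots,z_N$.

\begin{lemma}\label{lem:factor}
Let $s$ be a monomial of degree $\lambda$ and let $0\leq t\leq1$. Then $s=s's''$ for monomials $s',s''$ with $|\deg s'-t\lambda|\leq c/2$.
\end{lemma}
\begin{proof}
If $s=\prod_l z_l^{m_l}$, take $s'=\prod_l z_l^{m_l'}$ where $m'_l$ is an integer nearest to $tm_l$.
\end{proof}

\subsection{Main algebraic result}
The set $F$ in the next statement is needed only to join the parameters for different quotients in Section~\ref{sec:mds}.

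\begin{theorem}\label{thm:main}
Let $\chi$ be free, and let $F\subset\Lambda$ be a finite set of degrees that are basepoint-free on $U_\chi$. For every sufficiently large $r$ there exists $\theta\in\Wt(S_r)_\QQ$ such that every parameter
\[
\theta'=\theta+\sum_{f\in F}a_f(\ee_f-\ee_0),\qquad a_f\in\QQ_{\geq0},
\]
has the following properties:
\begin{enumerate}
\item[\one] $\theta'$ is generic, and the $\theta'$-stable representations are the rescalings of the $w^x$ with $x\in U_\chi$;
\item[\two] $x\mapsto w^x$ induces an isomorphism $Y_\chi\to\cM_{\theta'}(A_{S_r})$, and the tautological bundles are the $L_i$.
\end{enumerate}
Moreover, $\pic(\theta)$ is a positive multiple of $\chi$ plus a nonnegative combination of degrees that are basepoint-free on $U_\chi$.
\end{theorem}

Since there are only finitely many loci $U_\chi$, one ball serves for all free quotients of $\Spec R$.

\begin{proof}
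In this proof, basepoint-free means basepoint-free on $U_\chi$. There are five steps.

\smallskip
\textsc{Step 1:} \emph{Choose the radius and the parameter $\theta$.}
\smallskip

Let $b_1,\dots,b_\rho$ be a basis of $\Lambda$. By \eqref{eqn:bpf} there is a quadratic positive multiple $\delta$ of $\chi$ such that all $\delta\pm b_l$ are basepoint-free. Choose $0<\kappa<|\delta|$ with $\max_l|\langle v,b_l\rangle|\geq2\kappa|v|$ for all $v$, and set $\gamma=(1-\kappa^2/|\delta|^2)^{1/2}<1$. Choose $r_0$ such that $F\subseteq S_{r_0}$ and
\begin{equation}\label{eqn:r0}
2\kappa r_0>\max_l|\delta\pm b_l|^2,\qquad 2\kappa r_0>2c|\delta|+|\delta|^2,\qquad(1-\gamma)r_0>c.
\end{equation}
By \eqref{eqn:bpf} and \eqref{eqn:mult} there is a multiple $h=m\delta$, with $m>0$ and $|h|>r_0$, such that $h\pm v$ is basepoint-free for all $v\in S_{r_0}$ and
\begin{equation}\label{eqn:h}
R_{h+j}=R_hR_j\quad\text{for all } j\in F\cup\{h\}.
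\end{equation}
Let $r\geq|h|$ and $S=S_r$. We divide the vertices $v\in S$ into four types, and attach to each an ordered pair of vertices called its \emph{edge}.
\begin{itemize}
\item If $|v|\leq r_0$, then $v$ is \emph{central}, with edge $(-h,v)$.
\item If $|v|>r_0$ and $\langle v,\delta\rangle>\kappa|v|$, then $v$ is \emph{northern}, with edge $(v-\delta,v)$.
\item If $|v|>r_0$ and $\langle v,\delta\rangle<-\kappa|v|$, then $v$ is \emph{southern}, with edge $(v,v+\delta)$.
\item Otherwise $v$ is \emph{equatorial}. Choose $b\in\{\pm b_1,\dots,\pm b_\rho\}$ with $\langle v,b\rangle\geq2\kappa|v|$. The edge of $v$ is $(v-b-\delta,v)$.
\end{itemize}
If $v$ is not central, then the other end of its edge is strictly shorter than $v$. Indeed, for northern $v$, \eqref{eqn:r0} gives $|v-\delta|^2<|v|^2-2\kappa|v|+|\delta|^2<|v|^2$, and the southern case is similar. For equatorial $v$ we have $\langle v,b\pm\delta\rangle\geq\kappa|v|$, so for both signs
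\begin{equation}\label{eqn:equator}
|v-(b\pm\delta)|^2\leq|v|^2-2\kappa|v|+|b\pm\delta|^2<|v|^2.
\end{equation}

List $S$ as $v_1,v_2,\dots$ in order of nondecreasing length, let $(i_n,j_n)$ be the edge of $v_n$, and define
\[
\theta=(\ee_h-\ee_{-h})+\sum_{n=1}^{|S|}2^{-n}(\ee_{j_n}-\ee_{i_n}).
\]
Each $j_n-i_n$ is basepoint-free, which proves the assertion about $\pic(\theta)$.

Now let $x\in U_\chi(\kk)$. As in Bergman--Proudfoot~\cite{BP}, the form of $\theta'$ forces $w^x$ to be stable. Indeed, $i\rsa j$ holds in $w^x$ for each term $\ee_j-\ee_i$ of $\theta'$, so each term is nonnegative on a closed set $I$. The edges join every vertex to $-h$, possibly through shorter vertices. If $I\neq\emptyset,S$, then some edge has exactly one end in $I$, and so $\theta'(I)>0$.

For the rest of the proof, $w$ is a $\theta'$-semistable representation over a local algebra $B$. By Lemma~\ref{lem:iso}, it suffices to rescale $w$ so that it agrees on $S$ with some $x\in U_\chi(B)$.

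\smallskip
\textsc{Step 2:} \emph{After rescaling, $w$ agrees with some $x\in U_\chi(B)$ on $S_{r_0}\cup\{\pm h\}$.}
\smallskip

Consider the closed set $I=\{j: -h\rsa j\text{ or }0\rsa j\}$. The terms $a_f(\ee_f-\ee_0)$ are nonpositive on $I$, and the edges contribute less than $1$ in total. Since $-h\in I$, semistability forces $h\in I$. By \eqref{eqn:through} and \eqref{eqn:h}, it follows that $0\rsa h$.

Next let $I'$ be the set of all $i$ for which no $j\in F\cup\{h\}$ satisfies $i\rsa j$. This set is closed and disjoint from $F\cup\{h\}$, so the same estimate forces $-h\notin I'$. Thus $-h\rsa j$ for some $j\in F\cup\{h\}$, and $-h\rsa0$ by \eqref{eqn:through} and \eqref{eqn:h}.

Hence $-h\rsa h$. Lemma~\ref{lem:three} for the degree $h$ provides $x$ on $\{-h,0,h\}$, and Lemma~\ref{lem:add}\two\ adds the central vertices one at a time, using $-h$ and $h$ as the two given vertices.

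Fix $u\in R_\delta$ such that $x(u)$ is a unit. Then $w_{0,h}(u^m)$ and $w_{-h,0}(u^m)$ are units, so
\begin{equation}\label{eqn:poles}
w_{h-\delta,h}(u)\quad\text{and}\quad w_{-h,-h+\delta}(u)\quad\text{are units.}
\end{equation}
This remains true after any further rescaling.

We now argue by induction along the list. Let $v=v_n$ be noncentral, and suppose that $w$ agrees with $x$ on $K=\{v_1,\dots,v_{n-1}\}$. The set $K$ contains every lattice point shorter than $v$, and none that is longer.

\smallskip
\textsc{Step 3:} \emph{If $v$ is northern, then $a\rsa v$ for some $a\in K$.}
\smallskip

Let $I$ be the closed set of all $j$ such that $i\rsa j$ for some $i\in K\cup\{\pm h\}$. The term $\ee_h-\ee_{-h}$, the terms indexed by $F$ and the first $n-1$ edges all vanish on $I$. If $v\notin I$, then $\theta'(I)\leq-2^{-n}+\sum_{n<l\leq|S|}2^{-l}<0$. Hence $w_{iv}(s)$ is a unit for some $i\in K\cup\{\pm h\}$ and some monomial $s$. It remains to treat $i=\pm h$.

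If $i=h$, then by \eqref{eqn:poles} the element
\[
w_{h-\delta,h}(u)\,w_{hv}(s)=w_{h-\delta,v-\delta}(s)\,w_{v-\delta,v}(u)
\]
is a unit, and we take $a=v-\delta$.

If $i=-h$, choose $t\in[0,1]$ such that $p=v-t(v+h)$ is orthogonal to $\delta$. Then $p$ is $1-t$ times the orthogonal projection of $v$ to $\delta^\perp$, so $|p|\leq\gamma|v|$ because $v$ is northern. Lemma~\ref{lem:factor} gives $s=s's''$ such that $a:=v-\deg s'$ lies within $c/2$ of $p$. By \eqref{eqn:r0} we have $|a|\leq\gamma|v|+c/2<|v|$, so $a\in K$. Since $w_{-h,a}(s'')w_{av}(s')=w_{-h,v}(s)$ is a unit, we obtain $a\rsa v$.

\smallskip
\textsc{Step 4:} \emph{If $v$ is northern and $g=w_{v-\delta,v}(u)/x(u)$, then $w_{iv}(s)=g\,x(s)$ for all $i\in K$ and $s\in R_{v-i}$.}
\smallskip

We may assume that $s$ is a monomial. We use induction on $|v-i|$, which takes finitely many values. Suppose first that $|v-i|\leq c$. Then $\langle i,\delta\rangle>\kappa|v|-c|\delta|$, so by \eqref{eqn:r0}
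\[
|i-\delta|^2<|v|^2-2\kappa|v|+2c|\delta|+|\delta|^2<|v|^2.
\]
Thus $i-\delta$, $i$ and $v-\delta$ all lie in $K$, and
\[
x(u)\,w_{iv}(s)=w_{i-\delta,v}(us)=x(s)\,w_{v-\delta,v}(u),
\]
as required.

Suppose now that $|v-i|>c$. Lemma~\ref{lem:factor} gives $s=s's''$, where the factors have degrees $\frac12(v-i)\pm\varepsilon$ with $|\varepsilon|\leq c/2<\frac12|v-i|$. The lattice points $i'=i+\deg s'$ and $i''=i+\deg s''$ equal $\frac12(i+v)\pm\varepsilon$. By the parallelogram law,
\[
|i'|^2+|i''|^2=\tfrac12|i+v|^2+2|\varepsilon|^2<\tfrac12|i+v|^2+\tfrac12|v-i|^2=|i|^2+|v|^2\leq2|v|^2.
\]
After exchanging the factors if necessary, we have $|i'|<|v|$, so $i'\in K$. Also $|v-i'|\leq\frac12|v-i|+|\varepsilon|<|v-i|$. By induction,
\[
w_{iv}(s)=w_{ii'}(s')\,w_{i'v}(s'')=x(s')\,g\,x(s'')=g\,x(s).
\]

\smallskip
\textsc{Step 5:} \emph{After rescaling at $v$, the representation $w$ agrees with $x$ on $K\cup\{v\}$.}
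\smallskip

If $v$ is northern, this follows from Steps 3 and 4 and Lemma~\ref{lem:add}\one. If $v$ is equatorial, then $v-b-\delta$ and $v-b+\delta$ lie in $K$ by \eqref{eqn:equator}, and Lemma~\ref{lem:add}\two\ applies because $\delta\pm b$ are basepoint-free.

Suppose that $v$ is southern. Let $I$ be the closed set of all $i$ for which no $j\in K\cup\{\pm h\}$ satisfies $i\rsa j$. As $I$ is disjoint from $K\cup\{\pm h\}$, the terms listed in Step 3 again vanish on $I$. If $v\in I$, then the edge $(v,v+\delta)$ contributes $-2^{-n}$ and $\theta'(I)<0$. So $v\rsa j$ for some $j\in K\cup\{\pm h\}$. Now $w^*_{ij}:=w_{-j,-i}$ is a representation that agrees with $x$ on $-K$ and satisfies \eqref{eqn:poles}. In $w^*$ we have $-j\rsa-v$, and $-v$ is northern. Steps 3 and 4 use semistability only to obtain such a relation, so they apply to $w^*$, $-K$ and $-v$. Lemma~\ref{lem:add}\one\ for $w^*$ completes the induction, and with it the proof.
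\end{proof}

\section{Birational models as quiver moduli}\label{sec:5}
We now apply these results to Cox rings and to other multi-section rings, and then show by example that Theorem~\ref{thm:1} is sharp in the three respects described in the introduction.

\subsection{Mori Dream Spaces}\label{sec:mds}
Let $X$ be a normal $\QQ$-factorial projective variety with $\Pic(X)_\QQ=N^1(X)_\QQ$. Choose $\Lambda$ as in the introduction, and set $R=\bigoplus_{\lambda\in\Lambda}H^0(X,\lambda)$. Then $R_0=\kk$ and $Y_D=X(D)$. By \cite[Proposition~2.9]{HuKeel}, $X$ is a Mori Dream Space if and only if $R$ is finitely generated. In that case we have the following facts.
\begin{itemize}
\item The cones $\bigcap_{x\in U_D}\omega(x)$ form a fan $\Sigma$ with support $\Eff(X)$. Each $D$ lies in the relative interior of its own cone $\tau$, and $U_\tau:=U_D$ depends only on $\tau$. If $\tau'$ is a face of $\tau$, then $U_\tau\subseteq U_{\tau'}$. See \cite[Section~3.1.2]{ADHL}.
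\item The maximal cones $\sigma\in\Sigma$ correspond to the birational contractions $\pi_\sigma\colon X\dashrightarrow X_\sigma$ with $\QQ$-factorial image, and $\sigma$ is spanned by $\pi_\sigma^*\Nef(X_\sigma)$ and the $\pi_\sigma$-exceptional divisors. The rational contractions $\pi\colon X\dashrightarrow Z$ are the maps $X\dashrightarrow X(D)$, and each $\pi^*\Nef(Z)$ is a cone of $\Sigma$. See \cite[Proposition~1.11, Theorem~2.3]{HuKeel}.
\end{itemize}

Hu--Keel note that the chamber quotients are free when $\Lambda$ is sufficiently divisible. We need the following precise form.

\begin{lemma}\label{lem:cartier}
If $\sigma$ is $\Lambda$-Cartier, then each $\chi\in\Lambda$ interior to $\sigma$ is free, with $Y_\chi=X_\sigma$ and $L_\lambda=\OO_{X_\sigma}(\pi_{\sigma*}\lambda)$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_\sigma$. Since $\pi$ extracts no divisor, we have $R_\lambda\subseteq H^0(X_\sigma,\pi_*\lambda)$ inside the function field. For $\lambda\in\sigma$, the divisor $\lambda-\pi^*\pi_*\lambda$ is effective, so equality holds. Finally, $\pi_*\chi$ is ample, and for each $\lambda$ we have $\lambda+n\chi\in\sigma$ for $n\gg0$. Now apply Lemma~\ref{lem:free}.
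\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We first choose, by induction on dimension, a quadratic degree $\delta_\tau$ in the relative interior of each nonzero cone $\tau\in\Sigma$, such that $f_\tau:=2\delta_\tau$ satisfies
\begin{equation}\label{eqn:faces}
R_{f_\tau}=R_{f_{\tau'}}R_{f_\tau-f_{\tau'}}\quad\text{for every nonzero proper face $\tau'$ of $\tau$.}
\end{equation}
Start with any quadratic $\delta$ in the relative interior of $\tau$, and write $f'=f_{\tau'}$. Let $x\in U_\tau\subseteq U_{\tau'}$. Since $f'$ is quadratic, there is $s\in R_{f'}$ with $s(x)\neq0$. For large $m$ we have $m\delta-f'\in\tau\subseteq\omega(x)$, so there are $n>0$ and $t\in R_{n(m\delta-f')}$ with $t(x)\neq0$. The element $s\cdot s^{n-1}t$ lies in the ideal $\bigoplus_{l\geq0}R_{f'}R_{l\delta-f'}$ of $R^{(\delta)}$ and is nonzero at $x$. This ideal thus has no zero on $Y_\delta$, so it contains $R_{l\delta}$ for $l\gg0$. We may therefore take $\delta_\tau$ to be a large multiple of $\delta$.

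For each $\Lambda$-Cartier chamber $\sigma$, apply Theorem~\ref{thm:main} with $\chi=\delta_\sigma$, taking $F$ to be the set of degrees $f_\tau$ for the nonzero proper faces $\tau$ of $\sigma$. Here $\chi$ is free by Lemma~\ref{lem:cartier}, and each $f_\tau$ is basepoint-free on $U_\sigma\subseteq U_\tau$. Let $r$ be large enough for all of these chambers, and large enough that $S=S_r$ contains every $f_\tau$. Write $\theta_\sigma$ for the resulting parameter. A degree that is basepoint-free on $U_\sigma$ lies in $\bigcap_{x\in U_\sigma}\omega(x)=\sigma$, so $\pic(\theta_\sigma)$ is interior to $\sigma$. For every other nonzero cone $\tau\in\Sigma$, set $\theta_\tau=\ee_{f_\tau}-\ee_0$.

Each $\pic(\theta_\tau)$ lies in the relative interior of $\tau$, so these vectors define a barycentric subdivision of $\Sigma$. Thus every nonzero $D\in\Eff(X)$ is uniquely of the form $\sum_{l=1}^m a_l\pic(\theta_{\tau_l})$, where $a_l>0$ and $\tau_1\subsetneq\dots\subsetneq\tau_m$ is a chain of nonzero cones. Moreover, $D$ lies in the relative interior of $\tau:=\tau_m$. Define
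\[
\theta(D)=\sum_{l=1}^m a_l\theta_{\tau_l},\qquad\theta(0)=0.
\]
This is a continuous, piecewise linear section of $\pic$.

If $\tau$ is a $\Lambda$-Cartier chamber, then Theorem~\ref{thm:main} applies to $\theta(D)/a_m$, and together with Lemma~\ref{lem:cartier} it gives \one\ and \two. For any other nonzero $\tau$, statement \one\ follows from \eqref{eqn:faces} and Proposition~\ref{prop:coarse}. For $D=0$, both sides are points.

In all cases the $\theta(D)$-semistable locus depends only on $\tau$, and for $D=0$ it is all of $\Rep_S$. For \three, we may therefore assume that $D'$ lies in the relative interior of a nonzero proper face $\tau'$ of $\tau$. Then $\theta(D')$-semistability means that $0\rsa f_{\tau'}$. Every $\theta(D)$-semistable representation has this property, by Theorem~\ref{thm:main}\one\ if $\tau$ is a $\Lambda$-Cartier chamber, and by \eqref{eqn:through} and \eqref{eqn:faces} otherwise. The isomorphisms for $D$ and $D'$ are both induced by $x\mapsto w^x$. The morphism between the moduli spaces is therefore the one induced by $U_\tau\subseteq U_{\tau'}$, which is the contraction $X(D)\to X(D')$.
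\end{proof}

\begin{remark}
If only \one\ and \three\ are required, we may set $\theta_\tau=\ee_{f_\tau}-\ee_0$ for all $\tau\neq0$, and then any $S$ containing a translate of the set of all $0,\delta_\tau,f_\tau$ will do. Translate this set by a sufficiently ample class and apply Proposition~\ref{prop:two}. We obtain a basepoint-free collection for which $X=\cM_\vartheta(A_S)$ is a fine moduli space exactly as in \cite{CrawWinn}, and for which \one\ and \three\ also hold.
\end{remark}

\subsection{The converse}\label{sec:converse}
The constructions of Section~\ref{sec:reps} make sense for $R=\bigoplus_\lambda H^0(X,\lambda)$ even when $R$ is not finitely generated. The ring $P_S$ is finitely generated because $A_S$ has finite dimension.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
One direction is Theorem~\ref{thm:1}. For the other, let $s\in R_D$ be nonzero with $D\neq0$, and choose $\theta$ as in the statement. Choose $m>0$ such that $m\theta$ is integral and $P'=\bigoplus_n(P_S)_{nm\theta}$ is generated in degree one. Let $u_1,\dots,u_q\in R_{mD}$ be nonzero generators of $R':=\Phi(P')$; here $q\geq1$ because $X(D)$ is nonempty. Since $\varphi_\theta$ is an isomorphism, we have $R'[1/u_l]_0=R[1/u_l]_0$ for each $l$. So there is $n$ with $s^mu_l^n\in R'$ for all $l$. Multiplication by $s^m$ then preserves the nonzero, finitely generated ideal $R'_{\geq qn}$. As $R$ is a domain, $s$ is integral over $R'$.

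It follows that $R$ is integral over the finitely generated domain $\Phi(P_S)$. The fraction field of $R$ lies in that of $\kk(X)[\Lambda]$, so it is finitely generated, and hence finite over the fraction field of $\Phi(P_S)$. By finiteness of integral closure, $R$ is a finite $\Phi(P_S)$-module. Thus $R$ is finitely generated and $X$ is a Mori Dream Space.
\end{proof}

\subsection{Arbitrary birational varieties}\label{sec:birational}
When the Cox ring is not available, we build a finitely generated substitute that contains the given models.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $W_k\subset Y_k$ be the complement of a hyperplane section, and let $C$ be the subring of the function field generated by all of the rings $\OO(W_k)$. Choose nonzero $g_k\in\OO(W_k)$ with $C\subseteq\OO(W_k)[1/g_k]$. Then $W=\Spec C[1/(g_1\cdots g_m)]$ is a principal open subset of every $W_k$, so it is the complement in $Y_k$ of an ample effective Cartier divisor $H_k$. After replacing $H_k$ by a multiple, the space $V_k=H^0(Y_k,H_k)\subset\OO(W)$ satisfies $V_k^n=H^0(Y_k,nH_k)$ for all $n\geq0$. These spaces increase with $n$ and exhaust $\OO(W)$, so there is $d>0$ with $V_k\subseteq V_j^d$ for all $j,k$.

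Let $\Lambda=\ZZ^m$, and define
\[
\ell_k(\lambda)=\lambda_k+(d+1)\sum_{j\neq k}\lambda_j,\qquad
\sigma_k=\{\lambda\in\Lambda:\ell_k(\lambda)\geq0,\ \ell_j(\lambda)\geq d\,\ell_k(\lambda)\text{ for } j\neq k\}.
\]
The $k$th standard basis vector $\chi_k$ satisfies all of the inequalities for $\sigma_k$ strictly. Let $R$ be the subalgebra of the group algebra $\OO(W)[\Lambda]$ generated by the spaces $V_k^{\ell_k(\lambda)}t^\lambda$ for $\lambda\in\sigma_k$ and $1\leq k\leq m$. It is finitely generated by Gordan's lemma. The definition of the $\sigma_k$ gives
\[
R_\lambda\subseteq H^0(Y_j,\ell_j(\lambda)H_j)\quad\text{for all $j$ and $\lambda$, with equality for $\lambda\in\sigma_j$.}
\]
By Lemma~\ref{lem:free}, each $\chi_k$ is free with quotient $Y_k$. Theorem~\ref{thm:main} now provides the parameters $\theta_k$ for $A=A_{S_r}$ when $r$ is large.

The spaces $R_\lambda$ have finite dimension, $R_0=\kk$, and $R_\lambda=0$ unless the linearly independent forms $\ell_j$ are all nonnegative at $\lambda$. Hence the quiver is acyclic. Finally, setting $t^\lambda=1$ gives a morphism $W\to\bigcap_kU_{\chi_k}$ that lifts each inclusion $W\subset Y_k$, so the universal families agree over $W$.
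\end{proof}

\subsection{A toric ninefold}\label{sec:example}
Let $d_1,\dots,d_6\in\ZZ^3$ be the vectors
\[
(1,0,1),\quad(1,1,1),\quad(0,1,1),\quad(-1,0,1),\quad(-1,-1,1),\quad(0,-1,1).
\]
They generate $\ZZ^3$ and span the extremal rays of the cone over a hexagon. Let $R$ be the polynomial ring with two variables of each degree $d_l$, and let $X$ be the quotient for a GIT chamber inside the cone spanned by $d_1,d_2,d_3$. Write $V\subset\Spec R$ for the set of points with a nonzero coordinate in each of the six degrees. It is semistable for every effective class, $T$ acts freely on it, and its complement has codimension two. Thus $X$ is a $\QQ$-factorial projective toric variety with class group $\ZZ^3$ and Cox ring $R$, and $X(d_l)=\mathbb{P}^1$.

Say that $S$ \emph{realises} a chamber $\sigma$ if $\varphi_\theta$ is an isomorphism for some generic $\theta$ with $\pic(\theta)$ interior to $\sigma$.

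\begin{proposition}
Let $S\subset\Pic(X)$ be any finite set containing $0$.
\begin{enumerate}
\item[\one] No linear section $\theta$ of $\pic$ satisfies $\cM_{\theta(D)}(A_S)\cong X(D)$ for all $D\in\Eff(X)$.
\item[\two] If $S$ consists of basepoint-free line bundles, then $S$ does not realise every chamber.
\item[\three] If $S$ realises every chamber, then for some generic $\theta$, evaluation of sections maps $X$ birationally onto a subvariety of $\cM_\theta(A_S)$ by a map that is not a rational contraction.
\end{enumerate}
\end{proposition}
\begin{proof}
For \one, suppose that $\theta$ exists. We claim that the support of $\theta(d_l)$ lies on one line parallel to $d_l$. Let $z,z'$ be the variables of degree $d_l$. The moduli space is nonempty, so some positive multiple of $\theta(d_l)$ is a sum $\sum_a(\ee_{j_a}-\ee_{i_a})$ with each $j_a-i_a$ effective and nonzero. As $d_l$ is extremal, we have $j_a-i_a=n_ad_l$ with $n_a>0$. Set $y=\prod_ay_{i_aj_a}(z^{n_a})$.

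For each line $\ell$ parallel to $d_l$ that meets $S$, choose $t_\ell\in\kk$. Let $x_\ell$ be the point with $z=1$, $z'=t_\ell$ and all other coordinates zero. Define $w$ to agree with $x_\ell$ on $S\cap\ell$, and to vanish between different lines. Extremality of $d_l$ gives \eqref{eqn:rep}, and $y(w)=1$. Replacing $z^{n_a}$ by $z^{n_a-1}z'$ in one factor of $y$ gives a semi-invariant $y'$ of the same weight with $(y'/y)(w)=t_\ell$, where $i_a\in\ell$. If the support of $\theta(d_l)$ met two lines, the moduli space would therefore have dimension at least two. This proves the claim.

Let $i\neq j$ lie in the support of $\theta(d_1)$. The nonzero linear forms $D\mapsto\theta(D)_i$ and $D\mapsto\theta(D)_j$ each vanish on at most two of the $d_l$, because any three of these are independent. So $i$ and $j$ both lie in the support of $\theta(d_l)$ for at least two values of $l$. Then $j-i$ is parallel to two different vectors $d_l$, which is absurd.

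For \two, we may assume that $S\neq\{0\}$. Let $x$ be a point whose nonzero coordinates are those of degree $d_4,d_5,d_6$. Then $\omega(x)\cap\Nef(X)=\{0\}$, so $w^x_{0j}=w^x_{j0}=0$ for all $j\in S\setminus\{0\}$. Thus $w^x$ is decomposable and is not stable for any parameter. Since $x\in U_\sigma$ for each chamber $\sigma\subseteq\omega(x)$, no such chamber is realised.

For \three, note that for $x\in V$ we have $i\rsa j$ in $w^x$ if and only if $R_{j-i}\neq0$. So the open convex cone $\Omega$ of parameters for which $w^x$ is stable does not depend on $x\in V$. By assumption, $\pic(\Omega)$ meets the interior of every chamber. In particular, $S$ contains four affinely independent points. There are seven ways to split these into two nonempty sets, and each splitting determines a unique plane through the origin that is parallel to both sets. The diagonals of the hexagon span nine planes, so for one such plane $\Pi$, the set $S$ does not lie in two translates of $\Pi$. It follows that $\pic^{-1}(\Pi)$ is not a hyperplane of the form $\theta(I)=0$ for any $I\subseteq S$.

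The cone $\Pi\cap\Eff(X)$ is a two-dimensional cone of the form $\omega(x)$, so it meets the interior of no chamber, and there are chambers on both sides of it. By convexity, we may choose $\theta\in\Omega\cap\pic^{-1}(\Pi)$ with $\theta(I)\neq0$ for all $I\neq\emptyset,S$. Then $\theta$ is generic, and all nearby parameters $\theta'$ define the same moduli space.

The representations $w^x$ for $x\in V$ define a map $\pi\colon X\dashrightarrow Z\subseteq\cM_\theta(A_S)$ that is regular in codimension one, where $Z$ is the closure of the image. It is birational, because $S$ realises $\Nef(X)$ and so distinct points of $X$ give nonisomorphic modules. The ample class on $Z$ defined by $\theta'$ pulls back to $\pic(\theta')$. Thus $\pi^*\Nef(Z)$ contains a neighbourhood of $\pic(\theta)\in\Pi$, so it is not a cone of $\Sigma$. Hence $\pi$ is not a rational contraction.
\end{proof}

\begin{remark}
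The obstruction in \one\ comes from the boundary of the effective cone. We do not know whether a linear section always exists if the isomorphism is required only in the interiors of the Mori chambers.
\end{remark}

\end{document}
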